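\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}
\def\G{\mathcal G}
\def\V{\mathcal V}
\def\id{{\rm id}}
\def\then{\Rightarrow}
\def\toto{\rightrightarrows}
\newcommand{\Rm}{(\mathbb{R},\cdot)}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Conjugacy of homogeneity structures]
{Conjugacy of homogeneity structures and duality of Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that two actions of the monoid $\Rm$ that are compatible with the
same smooth geometric structure can be made to commute, near a common fixed
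point, by a symmetry of that structure. This gives a version of the
conjugacy of maximal tori valid for every closed pseudogroup. We deduce that
two germs of Lie algebroids have isomorphic dual Poisson structures if and
only if they are dual VB-algebroids, and we prove the corresponding result
for Lie groupoids.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}\label{sec:intro}

A vector bundle is determined by the action of the monoid $\Rm$ on its total
space \cite{GR1}. Bursztyn, Cabrera and del Hoyo \cite{BCH} based the Lie
theory of several double structures on this fact. In their description, a
VB-algebroid is a Lie algebroid with a compatible action of $\Rm$, and
similarly for VB-groupoids. After dualizing, a Lie algebroid is a Poisson
manifold with such an action, and a double Lie algebroid is a Lie
bialgebroid with such an action.

This raises the question of how much information the action carries: in how
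many ways can one geometric object be made linear, and how are these ways
related? The basic case is the {\em isomorphism problem} of recovering a Lie
algebroid $A$ from the Poisson manifold $A^*$ alone. One source of ambiguity
is known. A VB-algebroid and its dual VB-algebroid, which need not even have
the same rank, give the same Poisson manifold \cite{GM}, and dual
VB-groupoids have isomorphic cotangent groupoids \cite{Mac}. This happens
when two actions commute. In general, however, two compatible actions do not
commute, and their zero sections need not meet in a submanifold.

Our main result is that, near a common fixed point, commutativity can always
be achieved. We consider actions of $\Rm$ of any degree, and any structure
whose symmetries are closed under $C^\infty$ limits.
Theorem~\ref{thm:conj} provides a single chart in which every compatible
action becomes linear and diagonal, once it is moved by a suitable symmetry.
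In particular, actions are classified by their linear parts, and there are
finitely many classes in each degree. No analyticity, finite determinacy,
constancy of rank or vanishing of cohomology is assumed.

This solves the local isomorphism problem. We show in
Theorem~\ref{thm:iso} that the duals of two Lie algebroids are isomorphic as
Poisson germs at points of their zero sections if and only if the two germs
of Lie algebroids are those of a VB-algebroid and of its dual. In
Theorem~\ref{thm:gpd} we show that the cotangent symplectic groupoid locally
determines a Lie groupoid up to the duality of VB-groupoids. These results
are local, and their global analogues are false
(Example~\ref{ex:global}). We do not address the integration of
LA-groupoids, which is left open in \cite{BCH}.

The model for Theorem~\ref{thm:conj} is the conjugacy of maximal split tori
in algebraic groups \cite{Borel,BT}, from which its formal version follows
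by passing to jets. For singularities, conjugacy of maximal compact or
reductive groups of symmetries was proved under finite determinacy or
algebraicity assumptions by J\"anich, Wall, and Hauser and M\"uller
\cite{Jan,Wall,HM}. Two vector-bundle structures with the same zero section
can be compared using Euler-like vector fields \cite{BLM,Mein}. In algebra,
an ungraded isomorphism between connected graded algebras finitely generated
in degree one can be replaced by a graded one \cite{BZ}; see \cite{GW} for
Poisson algebras and \cite{Dram} for a semisimple part of degree zero. In our
terms, those algebraic results concern actions with isolated fixed points.

The difficulty here comes from the directions on which both linear parts
vanish. Neither action contracts them, so a formal solution does not lead to
a smooth one. A Nash--Moser scheme such as Conn's \cite{Conn} does not apply
directly either, since smoothing a symmetry destroys it. We therefore build
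each correction as a product of commutators of the two actions, with integer
exponents given by Richardson extrapolation, and apply smoothing only to
changes of chart. Limits of words in given diffeomorphisms are a familiar
tool in dynamics \cite{Ghys,Nakai}, and the use of corrections that lose no
derivatives is in the spirit of Zung's averaging method \cite{Zung}.

\medskip

\noindent{\bf Organization.}
Section~\ref{sec:prelim} contains the definitions and the facts we need
about double linear Poisson structures. In Section~\ref{sec:commute} we
treat two actions whose linear parts commute, and in Section~\ref{sec:conj}
we deduce the conjugacy theorem. Section~\ref{sec:app} gives the
applications to Lie algebroids, Lie groupoids and double Lie algebroids.
Standard estimates on diffeomorphisms are recalled in the appendix.

\medskip

\noindent{\bf Notation and conventions.}
All objects are smooth. As in \cite{BCH}, we write $A\then M$ for a Lie
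algebroid and $G\toto M$ for a Lie groupoid, whose space of arrows need not
be Hausdorff. The open ball of radius $R$ about $0\in\R^n$ is $B_R$. For a
map $u$ with values in $\R^n$ we set
$$
|u|_r=\max_{|I|\le r}\ \sup_{\R^n}|\partial^I u|,
\qquad
\|u\|_r=\max_{|I|\le r}\ \sup_{B_4}|\partial^I u|.
$$
Composition of maps is often denoted by juxtaposition.


\section{Preliminaries}\label{sec:prelim}

We first describe actions of $\Rm$ near a fixed point, and specify what it
means for them to be compatible with a geometric structure.

\subsection{Homogeneity structures at a point}

Let $P$ be a manifold of dimension $n$, and let $p\in P$.

\begin{definition}
A {\em homogeneity structure at $p$} is a germ of vector field at $p$ which,
in some chart centered at $p$, has the form
\begin{equation}\label{eq:diag}
X=\sum_{i=1}^n a_i z_i\,\partial_{z_i},\qquad a_i\in\{0,1,2,\dots\}.
\end{equation}
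We then say that $X$ is {\em diagonal} in this chart. Its {\em degree} is
$\max a_i$, and its {\em linear part} is the endomorphism
$\mathrm{diag}(a_1,\dots,a_n)$ of $T_pP$.
\end{definition}

The generator of any smooth action of $\Rm$ has this form near each fixed
point \cite{GR2}. Degree at most one corresponds to Euler vector fields of
vector bundles, that is, to the regular actions of \cite{BCH}. For
$0<\lambda\le1$ we denote by $h_\lambda$ the flow of $X$ at time
$\log\lambda$, so that
$h_\lambda(z)=(\lambda^{a_1}z_1,\dots,\lambda^{a_n}z_n)$. These maps send
each small ball of the chart into itself, and they extend smoothly to
$\lambda=0$.

\begin{lemma}\label{lem:basic}\
\begin{enumerate}[(a)]
\item Let $X$ be as in \eqref{eq:diag}, and let $f$ be a germ of function
with $Xf=mf$, $m\in\mathbb Z$. Then $f$ is polynomial in the coordinates of
positive weight, and $f=0$ if $m<0$.
\item Pairwise commuting homogeneity structures $X_1,\dots,X_s$ are diagonal
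in a common chart. The differentials of the coordinates at $p$ may be taken
to be any common eigenbasis of $T_p^*P$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $f\circ h_\lambda=\lambda^mf$. If $m<0$, let $\lambda\to0$.
Otherwise, differentiate $m$ times at $\lambda=0$.

For (b), let $h^j_\lambda$ be the maps associated with $X_j$, and put
$$
Q^j_mf=\frac1{m!}\frac{d^m}{d\lambda^m}\Big|_{\lambda=0}f\circ h^j_\lambda .
$$
Then $X_jQ^j_mf=mQ^j_mf$. The operator $Q^j_m$ commutes with every $X_i$,
because $h^j_\lambda$ preserves $X_i$. If $\dd_pf$ has weight $m$ for $X_j$,
then $\dd_p(Q^j_mf)=\dd_pf$. Take functions whose differentials form a
common eigenbasis, and apply $Q^1_{m_1}\cdots Q^s_{m_s}$ to each of them,
where $m_1,\dots,m_s$ are the weights of its differential. The resulting
functions form the desired chart.
\end{proof}

\subsection{Geometric structures}

We describe a structure by the transformations that preserve it. Since the
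homotheties of $A^*$ rescale its Poisson bivector, we also keep track of
transformations that preserve it up to a multiplier.

\begin{definition}\label{def:structure}
A {\em geometric structure} $\G$ on $P$ consists of an abelian group
$\Lambda$ and, for each $c\in\Lambda$, a set $\G_c$ of diffeomorphisms
between open subsets of $P$, such that:
\begin{enumerate}[(i)]
\item $\id_P\in\G_1$, and each $\G_c$ is stable under restriction to open
subsets;
\item if $f\in\G_c$ and $g\in\G_{c'}$, then $f^{-1}\in\G_{c^{-1}}$, and $fg$,
on its natural domain, lies in $\G_{cc'}$;
\item if a sequence in $\G_1$ with a common domain converges to an open
embedding, with all derivatives and uniformly on compact sets, then the
limit lies in $\G_1$.
\end{enumerate}
A map {\em belongs to $\G$} if it lies in some $\G_c$. A {\em symmetry at
$p$} is the germ at $p$ of an element of $\G_1$ fixing $p$. A homogeneity
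structure at $p$ is {\em compatible} with $\G$ if there is a neighborhood
$U$ of $p$ such that $h_\lambda|_U$ belongs to $\G$ for all $0<\lambda\le1$.
\end{definition}

A map that belongs to $\G$ and fixes $p$ carries compatible homogeneity
structures to compatible ones. Every closed pseudogroup is a geometric
structure, with $\Lambda$ trivial. Examples are the transformations
preserving a distribution, a connection, a Dirac structure or a complex
structure.

\begin{example}[Poisson manifolds]\label{ex:poisson}
For a Poisson manifold $(P,\pi)$, take $\Lambda=\R_{>0}$ and
$\G_c=\{g: g^*\pi=c\pi\}$. If $P=A^*$, the Euler vector field is compatible
with $\G$ at each point of the zero section. The same definition applies to
any family of tensor fields, with one multiplier for each.
\end{example}

\begin{example}[Lie algebroids and bialgebroids]\label{ex:alg}
Let $P$ be the total space of a Lie algebroid $\Omega\then E$. Consider the
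diffeomorphisms that agree, near each point, with a Lie-algebroid
isomorphism between restrictions of $\Omega$ to open subsets of $E$. They
form a closed pseudogroup: on small product neighborhoods they have the form
$(x,y)\mapsto(f(x),L(x)y)$, with $f$ and $L$ subject to differential
equations. A VB-algebroid structure on $\Omega$ gives a compatible
homogeneity structure of degree at most one \cite[\S3.4]{BCH}, and higher
degrees correspond to the weighted Lie algebroids of \cite{BGG}.

For a Lie bialgebroid $(\Omega\then E,\pi)$, we define $\G_c$ by requiring
in addition that $g^*\pi=c\pi$. The PVB-algebroid structures of
\cite[\S5.2]{BCH}, which are dual to double Lie algebroids, are then
compatible with $\G$.
\end{example}

\subsection{Double linear Poisson structures}\label{subsec:double}

Let $\Omega\then E$ be a VB-algebroid over $A\then M$, with core $C$. It has
a horizontal and a vertical dual:
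$$
\begin{matrix}
\Omega & \then & E\\ \downarrow & & \downarrow\\ A& \then & M,
\end{matrix}
\qquad\qquad
\begin{matrix}
\Omega^*_E & \to & E\\ \downarrow & & \downarrow\\ C^*& \to & M,
\end{matrix}
\qquad\qquad
\begin{matrix}
\Omega^*_A & \then & C^*\\ \downarrow & & \downarrow\\ A& \then & M.
\end{matrix}
$$
The Poisson structure on $\Omega_E^*$ is linear over both $E$ and $C^*$, and
every double linear Poisson structure arises in this way. Dualizing it over
$C^*$ gives the {\em dual VB-algebroid} $\Omega_A^*\then C^*$. See
\cite[\S3.4]{GM} and \cite[\S3.3]{BCH}. Sign conventions will not matter,
since fibrewise multiplication by $-1$ reverses a linear Poisson structure.

Locally, $\Omega_E^*$ has coordinates $(x,y,\zeta,\xi)$ of weights $(0,0)$,
$(0,1)$, $(1,0)$, $(1,1)$ for the Euler vector fields over $E$ and $C^*$.
Here $(x,y)$ are coordinates on $E$, and the functions $(\zeta,\xi)$ form a
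frame of $\Omega\to E$. The Poisson bracket has weight $(-1,-1)$. Hence
\begin{equation}\label{eq:brackets}
\{\xi_i,x_j\}=\rho_{ij}(x),\qquad \{\zeta_i,y_j\}=\partial_{ij}(x),\qquad
\{\zeta_i,x_j\}=\{\zeta_i,\zeta_j\}=0,
\end{equation}
while $\{\xi_i,y_j\}$ is linear in $y$ and $\{\xi_i,\zeta_j\}$ is linear in
$\zeta$. The matrix $\partial$ represents the core anchor $C\to E$. Passing
to the dual VB-algebroid exchanges $y$ and $\zeta$.


\section{Making two actions commute}\label{sec:commute}

This section contains the analytic part of the paper. We fix a geometric
structure $\G$ on $P$ and a point $p\in P$.

\subsection{The commutation theorem}\label{subsec:statement}

\begin{theorem}\label{thm:commute}
Let $X$ and $Y$ be homogeneity structures at $p$ compatible with $\G$. If
their linear parts commute, then there is a symmetry $\Psi$ at $p$ such that
$\dd_p\Psi=\id$ and $[X,\Psi_*Y]=0$.
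\end{theorem}

The proof occupies the rest of the section. Choose a chart in which $X$ is
given by \eqref{eq:diag}. After a linear change of coordinates preserving
$X$, the linear part of $Y$ is $Y_0=\sum b_iz_i\partial_{z_i}$. Write
$$
\delta_\lambda=\mathrm{diag}(\lambda^{a_1},\dots,\lambda^{a_n}),
\qquad
\kappa_\mu=\mathrm{diag}(\mu^{b_1},\dots,\mu^{b_n}),
\qquad 0<\lambda,\mu\le1,
$$
and fix an integer $d\ge1$ bounding all the $a_i$ and $b_i$. Since $Y$ is
linearizable, there is a germ of diffeomorphism $\phi=\id+v$ with
$\phi_*Y_0=Y$, where the $1$-jet of $v$ at $0$ vanishes. Keeping only the
maps whose domain and range lie in the chart, we regard the sets $\G_c$ as
consisting of diffeomorphisms between open subsets of $\R^n$.

We will drive $\phi$ to the identity by three kinds of moves. We may compose
it on the left with a symmetry, which replaces $Y$ by a conjugate. We may
also compose it on the left with a map commuting with $\delta$, or on the
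right with a map commuting with $\kappa$. These last two moves only change
the charts in which $X$ and $Y$ are diagonal.

\subsection{Extracting the part of weight zero}

For a map $u$ with values in $\R^n$, put
$\delta_\lambda^*u=\delta_\lambda^{-1}\circ u\circ\delta_\lambda$. Then
$\delta_\lambda^{-1}(\id+u)\delta_\lambda=\id+\delta_\lambda^*u$, and
\begin{equation}\label{eq:dilate}
|\delta_\lambda^*u|_r\le\lambda^{-d}|u|_r,\qquad 0<\lambda\le1.
\end{equation}
The exponent in \eqref{eq:dilate} is independent of $r$ because the weights
are non-negative. This is what makes the iteration converge.

For $t\ge1$ and $i=1,\dots,d+1$, set
$$
m_i=(-1)^{i-1}\binom{d+1}{i},\qquad \lambda_i=\frac1{it},
\qquad F_t=\sum_{i=1}^{d+1}m_i\,\delta_{\lambda_i}^* .
$$
The finite difference of order $d+1$ annihilates polynomials of degree at
most $d$, so
\begin{equation}\label{eq:moments}
\sum_i m_i=1,\qquad \sum_i m_i\lambda_i^{-j}=0\quad(1\le j\le d).
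\end{equation}
Below, $C$ and $C_r$ denote constants independent of $t$ and of the maps
being estimated.

\begin{lemma}\label{lem:filter}
There is a linear operator $\Pi$ on $C^\infty(\overline{B}_4,\R^n)$ such
that, for all $r\ge0$ and $t\ge1$,
$$
\|\Pi u\|_r\le C_r\|u\|_{r+d},\qquad
\|(F_t-\Pi)u\|_r\le C_r\,t^{-1}\|u\|_{r+d+1}.
$$
Moreover $\delta_\lambda^*\Pi u=\Pi u$ for $0<\lambda\le1$, and if the
$1$-jet of $u$ at $0$ vanishes, so does that of $\Pi u$.
\end{lemma}

\begin{proof}
The $i$-th component of $\delta_\lambda^*u$ is
$\lambda^{-a_i}u^i(\delta_\lambda z)$. Expand $u^i(\delta_\lambda z)$ in
$\lambda$ to order $a_i$, with integral remainder. We obtain
$$
\delta_\lambda^*u=\sum_{j=0}^d\lambda^{-j}u_{(j)}+\lambda\,e_\lambda ,
\qquad
\|u_{(j)}\|_r\le C_r\|u\|_{r+d},\qquad
\|e_\lambda\|_r\le C_r\|u\|_{r+d+1},
$$
uniformly for $0<\lambda\le1$. Define $\Pi u=u_{(0)}$. By
\eqref{eq:moments}, $(F_t-\Pi)u=\sum m_i\lambda_ie_{\lambda_i}$, which
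proves the estimates. The last two assertions follow by letting
$t\to\infty$, since $\delta_\lambda^*F_t=F_{t/\lambda}$ and $F_t$ preserves
the vanishing of the $1$-jet.
\end{proof}

We denote by $\kappa_\mu^*$, $F_t'$ and $\Pi'$ the corresponding operators
for $\kappa$. Note that $\delta^*_\lambda$ and $\kappa^*_\mu$ commute.

Let $\V$ be the space of smooth maps $\R^n\to\R^n$ supported in $B_3$ whose
$1$-jet at $0$ vanishes. For $v\in\V$, define $S_tv$ by convolving $v$ with
a fixed mollifier at scale $1/t$, and subtracting from the result its Taylor
polynomial of order one at $0$. The usual estimates for mollifiers give
\begin{equation}\label{eq:smooth}
\|S_tv\|_{r+2d}\le C_r\,t^{2d}|v|_r,\qquad
\|v-S_tv\|_{2d}\le C\,t^{-1}|v|_{2d+1}.
\end{equation}
For the second one, observe that the polynomial we subtract is also the
Taylor polynomial of the difference between the mollified map and $v$.

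\subsection{The iteration step}\label{subsec:step}

Fix a cutoff function $\chi_0$ equal to $1$ on $B_2$ and supported in $B_3$,
and a cutoff function $\chi_1$ equal to $1$ on $B_3$ and supported in $B_4$.
Let $v\in\V$ and $t\ge1$, with $t^{2d}|v|_1$ small. Put $\phi=\id+v$ and
$k_\mu=\phi\kappa_\mu\phi^{-1}$, and consider the commutators
$$
\gamma_{\lambda,\mu}=k_\mu^{-1}\delta_\lambda^{-1}k_\mu\delta_\lambda .
$$
Since $\delta_\lambda$ and $\kappa_\mu$ commute,
\begin{equation}\label{eq:four}
\gamma_{\lambda,\mu}
=(\id+v)\,(\id+\kappa_\mu^*v)^{-1}\,
(\id+\delta_\lambda^*\kappa_\mu^*v)\,(\id+\delta_\lambda^*v)^{-1}.
\end{equation}
We define diffeomorphisms of $\R^n$ by
$$
g=\prod_{i,j=1}^{d+1}\gamma_{\lambda_i,\lambda_j}^{\,-m_im_j},\qquad
\alpha=\id+\chi_1\Pi S_tv,\qquad
\beta=\id+\chi_1\Pi'(1-\Pi)S_tv,
$$
where the product is taken in any fixed order. By Lemma~\ref{lem:filter},
\begin{equation}\label{eq:equiv}
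\alpha\delta_\lambda=\delta_\lambda\alpha
\quad\text{and}\quad
\beta\kappa_\mu=\kappa_\mu\beta\qquad\text{on }B_3 .
\end{equation}
The outcome of the step is $v'$, defined by
\begin{equation}\label{eq:step}
\psi=\alpha^{-1}g\,\phi\,\beta^{-1},\qquad v'=\chi_0\cdot(\psi-\id).
\end{equation}
By \eqref{eq:four}, $\psi$ is a product of maps $(\id+u)^{\pm1}$, which we
call its {\em factors}. Their number depends only on $d$. Each factor is
tangent to the identity at $0$, so $v'\in\V$. Let $\varrho$ be the sum of
$|u|_0$ over all the factors. Any product of consecutive factors moves
points by at most $\varrho$.

\begin{lemma}\label{lem:estimates}
There is $\epsilon>0$ such that, if $t^{2d}|v|_1\le\epsilon$, the step is
defined, $\varrho\le Ct^{2d}|v|_0$, and
\begin{align}
|v'|_r+|g-\id|_r+|\alpha-\id|_r+|\beta-\id|_r
&\le C_r\,t^{2d}|v|_r\qquad(r\ge0),\label{eq:high}\\
|v'|_0&\le C\big(t^{-1}|v|_{2d+2}+t^{4d}|v|_1^2\big).\label{eq:low}
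\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:dilate}, \eqref{eq:smooth} and Lemma~\ref{lem:filter}, each
factor $(\id+u)^{\pm1}$ satisfies $|u|_r\le C_rt^{2d}|v|_r$. This bounds
$\varrho$. For small $\epsilon$, Lemma~\ref{lem:finite} applies and gives
\eqref{eq:high}. It also shows that
$$
|\psi-\id-L|_0\le Ct^{4d}|v|_1^2,
$$
where $L$ is the sum of the terms $\pm u$ over all the factors.

The contribution of $\gamma_{\lambda,\mu}$ to this sum is
$(1-\kappa_\mu^*)(1-\delta_\lambda^*)v$. As $\sum m_i=1$, the contribution
of $g$ is $-(1-F_t')(1-F_t)v$. Setting $Q=\Pi+\Pi'-\Pi'\Pi$, we find on
$B_3$ that
\begin{align*}
L&=(F_t+F_t'-F_t'F_t)v-QS_tv\\
&=(F_t-\Pi)v+(F_t'-\Pi')v-(F_t'-\Pi')F_tv-\Pi'(F_t-\Pi)v+Q(v-S_tv).
\end{align*}
Lemma~\ref{lem:filter} gives $\|F_tv\|_{d+1}\le C|v|_{2d+2}$ and
$\|Qu\|_0\le C\|u\|_{2d}$. Using that lemma again, together with
\eqref{eq:smooth}, we bound each of the five terms by
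$Ct^{-1}|v|_{2d+2}$. Since $\chi_0$ is supported in $B_3$, this proves
\eqref{eq:low}.
\end{proof}

We next check that $g$ lies in $\G_1$ on a ball that is only slightly
smaller than the initial one. For $R\le2$, we say that $v$ is {\em adapted
to $\G$ on $B_R$} if the maps
\begin{equation}\label{eq:adapted}
\delta_\lambda|_{B_R}\qquad\text{and}\qquad k_\mu|_{\phi(B_R)}
\end{equation}
belong to $\G$ for all $0<\lambda,\mu\le1$.

\begin{lemma}\label{lem:adapted}
Suppose that $v$ is adapted to $\G$ on $B_R$, with $R>2\varrho$. Then
$g|_{B_{R-\varrho}}\in\G_1$, and $v'$ is adapted to $\alpha^{-1}\G\alpha$ on
$B_{R-2\varrho}$.
\end{lemma}

\begin{proof}
Given $z_0$, let $z_1,\dots,z_4$ be its successive images under the four
factors in \eqref{eq:four}. Let $W$ be the open set of those $z_0$ for which
all five points lie in $B_R$. By definition,
$$
\delta_\lambda z_0=\phi(\delta_\lambda z_1),\qquad
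k_\mu\delta_\lambda z_0=\delta_\lambda(\kappa_\mu z_2),\qquad
\kappa_\mu z_2=k_\mu(\phi(z_3)).
$$
For $z_0\in W$, the points $\delta_\lambda z_1$, $\kappa_\mu z_2$ and $z_3$
lie in $B_R$. So the evaluation of
$k_\mu^{-1}\delta_\lambda^{-1}k_\mu\delta_\lambda$ at $z_0$ only involves
the restrictions \eqref{eq:adapted} and their inverses. The multipliers
cancel because $\Lambda$ is abelian. Hence $\gamma_{\lambda,\mu}|_W$ and its
inverse lie in $\G_1$. A point of $B_{R-\varrho}$ stays in $B_R$ while the
factors of $g$ are applied to it, and the first assertion follows.

Let $R'=R-2\varrho$. Since $\alpha(B_{R'})\subset B_R$, \eqref{eq:equiv}
shows that $\delta_\lambda|_{B_{R'}}$ belongs to $\alpha^{-1}\G\alpha$. On
$B_{R'}$ the map $\phi'=\id+v'$ equals $\psi$. For $z\in B_{R'}$, let
$y=\beta^{-1}(z)\in B_R$. By \eqref{eq:equiv},
$\beta^{-1}(\kappa_\mu z)=\kappa_\mu y$. Therefore
$$
\phi'(z)=\alpha^{-1}g\big(\phi(y)\big),\qquad
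\phi'(\kappa_\mu z)=\alpha^{-1}g\big(k_\mu\phi(y)\big).
$$
Both $\phi(y)$ and $k_\mu\phi(y)$ lie in
$\phi\beta^{-1}(B_{R'})\subset B_{R-\varrho}$. So, on $\phi'(B_{R'})$, the
map $\phi'\kappa_\mu\phi'^{-1}$ equals $\alpha^{-1}gk_\mu g^{-1}\alpha$, with
$g$ restricted to $B_{R-\varrho}$ and $k_\mu$ to $\phi(B_R)$. It thus belongs
to $\alpha^{-1}\G\alpha$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:commute}]
Fix the constants
$$
\sigma=4d+2,\qquad \eta=\frac1{2\sigma},\qquad \tau=\frac{2d+1}{\eta},
\qquad r_0=4(\sigma+\tau)(2d+2).
$$
Let $t_0$ be large, and define $t_{\ell+1}=t_\ell^{1+\eta}$. Note that
$\sum_\ell t_\ell^{-1}\to0$ as $t_0\to\infty$.

Consider the germ $\phi$ of Section~\ref{subsec:statement}. Rescaling the
chart leaves $\delta$ and $\kappa$ unchanged and replaces $\phi(z)$ by
$s^{-1}\phi(sz)$, which tends to the identity in $C^\infty(\overline B_3)$
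as $s\to0$. Put $v_0=\chi_0\cdot(\phi-\id)$ in the rescaled chart. Once
$t_0$ is chosen, we take $s$ so small that $v_0$ is adapted to $\G$ on $B_2$
and the following holds for $\ell=0$:
\begin{equation}\label{eq:induction}
|v_\ell|_0\le t_\ell^{-\sigma},\qquad |v_\ell|_{r_0}\le t_\ell^{\tau}.
\end{equation}
We obtain $v_{\ell+1}$ by applying the step \eqref{eq:step} to
$(v_\ell,t_\ell)$, and write $\phi_\ell$, $g_\ell$, $\alpha_\ell$,
$\beta_\ell$, $\varrho_\ell$ for the objects involved.

We claim that \eqref{eq:induction} holds for all $\ell$ if $t_0$ is large.
Assume it for some $\ell$. The interpolation inequality \eqref{eq:interp}
gives
\begin{equation}\label{eq:mid}
|v_\ell|_{2d+2}\le C\,t_\ell^{-\sigma+1/4}.
\end{equation}
In particular $t_\ell^{2d}|v_\ell|_1\le Ct_\ell^{-1}\le\epsilon$, so
Lemma~\ref{lem:estimates} applies. It yields
\begin{align*}
|v_{\ell+1}|_0&\le C\big(t_\ell^{-\sigma-3/4}+t_\ell^{-\sigma-3/2}\big)
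\le t_\ell^{-\sigma-1/2}=t_{\ell+1}^{-\sigma},\\
|v_{\ell+1}|_{r_0}&\le C\,t_\ell^{\tau+2d}\le t_\ell^{\tau+2d+1}
=t_{\ell+1}^{\tau},
\end{align*}
which proves the claim. By \eqref{eq:mid} and Lemma~\ref{lem:estimates},
$\varrho_\ell$ and the $C^1$ distances of $g_\ell,\alpha_\ell,\beta_\ell$ to
the identity are at most $Ct_\ell^{-1}$, with $C$ independent of $t_0$. We
take $t_0$ so large that the sum of these distances is small enough for
Lemma~\ref{lem:infinite}, and that $\sum\varrho_\ell\le1/10$.

We now control the higher derivatives. For any $r$, \eqref{eq:high} gives
$$
t_{\ell+1}^{-\tau}|v_{\ell+1}|_r\le
C_r\,t_\ell^{-1}\cdot t_\ell^{-\tau}|v_\ell|_r .
$$
Hence $|v_\ell|_r=O(t_\ell^\tau)$ as $\ell\to\infty$, with the same exponent
for all $r$. Interpolating between $|v_\ell|_0$ and a sufficiently high norm,
we get $|v_\ell|_r=O(t_\ell^{-\sigma+1/4})$ for every $r$. So
$\phi_\ell\to\id$, and by \eqref{eq:high} the $C^r$ distances of
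$g_\ell,\alpha_\ell,\beta_\ell$ to the identity are $O(t_\ell^{-1})$. By
Lemmas~\ref{lem:finite} and \ref{lem:infinite}, the diffeomorphisms
\begin{gather*}
\Xi_\ell=\alpha_0\alpha_1\cdots\alpha_{\ell-1},\qquad
\Theta_\ell=\beta_{\ell-1}\cdots\beta_1\beta_0,\\
\Psi_\ell=\Xi_\ell\,(\alpha_{\ell-1}^{-1}g_{\ell-1})\cdots(\alpha_0^{-1}g_0)
\end{gather*}
converge, with all derivatives on compact sets, to diffeomorphisms $\Xi$,
$\Theta$, $\Psi$ tangent to the identity at $0$. The maps $\Xi_\ell$ and
$\Theta_\ell$ move points by at most $1/10$, and $\Psi_\ell$ moves them by
at most $1/5$. Note that $\Psi_0=\id$ and
\begin{equation}\label{eq:Psi}
\Psi_{\ell+1}=(\Xi_\ell\,g_\ell\,\Xi_\ell^{-1})\,\Psi_\ell .
\end{equation}

Let us show that $\Psi$ is a symmetry. Put $R_0=2$ and
$R_{\ell+1}=R_\ell-2\varrho_\ell$, so that $R_\ell\ge9/5$. By
Lemma~\ref{lem:adapted} and induction, $v_\ell$ is adapted to
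$\Xi_\ell^{-1}\G\,\Xi_\ell$ on $B_{R_\ell}$, and the restriction of
$\Xi_\ell g_\ell\Xi_\ell^{-1}$ to $\Xi_\ell(B_{R_\ell-\varrho_\ell})$ lies
in $\G_1$. This set contains $B_{3/2}$, which contains $\Psi_\ell(B_1)$. It
follows from \eqref{eq:Psi} that $\Psi_\ell|_{B_1}\in\G_1$ for all $\ell$.
By condition (iii) of Definition~\ref{def:structure}, $\Psi|_{B_1}\in\G_1$.

Finally, $\phi_{\ell+1}=\alpha_\ell^{-1}g_\ell\phi_\ell\beta_\ell^{-1}$ on
$B_2$. Together with \eqref{eq:Psi}, this gives by induction
$\Xi_\ell\phi_\ell\Theta_\ell=\Psi_\ell\phi_0$ on $B_1$. In the limit,
$\Xi\Theta=\Psi\phi_0$ on $B_1$. By \eqref{eq:equiv}, we have $\Xi_*X=X$ and
$\Theta_*Y_0=Y_0$ near $0$. Therefore
$$
\Psi_*Y=(\Psi\phi_0)_*Y_0=\Xi_*Y_0,
$$
and $[X,\Psi_*Y]=\Xi_*[X,Y_0]=0$ near $0$.
\end{proof}


\section{Conjugacy of homogeneity structures}\label{sec:conj}

We now remove the hypothesis on linear parts, and treat all the homogeneity
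structures at $p$ compatible with $\G$ at once.

\subsection{Linear parts}

We use two facts about a connected linear algebraic group $\mathbf H$ over
$\R$ with a maximal $\R$-split torus $\mathbf S$. First, every $\R$-split
torus of $\mathbf H$ is conjugate into $\mathbf S$ by an element of
$\mathbf H(\R)$ \cite[Thm.~15.14]{Borel}. Second, by Matsumoto's theorem,
$\mathbf H(\R)=\mathbf S(\R)\,\mathbf H(\R)^0$, where $\mathbf H(\R)^0$ is
the identity component in the usual topology \cite[Thm.~14.4]{BT}. The
second fact reduces to the reductive case by a Levi decomposition, since
real unipotent groups are connected.

\begin{lemma}\label{lem:linear}
There is a basis of $T_pP$ with the following property. For any finite
family of pairwise commuting compatible homogeneity structures, some
symmetry at $p$ makes all their linear parts diagonal in this basis.
\end{lemma}

\begin{proof}
Let $K$ be the group of germs generated by the maps $h_\lambda$ of all the
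compatible homogeneity structures, and let $H\subset GL(T_pP)$ be the group
of their differentials. Each linear part $e$ defines an $\R$-split torus
$\{\lambda^e:\lambda\in\mathbb C^*\}$. These tori generate a connected
algebraic group $\mathbf H$ over $\R$, which is the image of a product map
$$
(\mathbb C^*)^m\to\mathbf H,\qquad
(\lambda_1,\dots,\lambda_m)\mapsto\lambda_1^{e_1}\cdots\lambda_m^{e_m},
$$
see \cite[Prop.~2.2]{Borel}. This map is a submersion on a non-empty Zariski
open set, hence at some point of $(\R_{>0})^m$. So $H$ is an open subgroup
of $\mathbf H(\R)$, and it contains $\mathbf H(\R)^0$.

Choose a basis diagonalizing a maximal $\R$-split torus $\mathbf S$. The
linear parts of a commuting family generate an $\R$-split torus. By the two
facts above, it is conjugate into $\mathbf S$ by an element of
$\mathbf H(\R)^0$, and hence by $\dd_pf$ for some $f\in K$.

It remains to correct the multiplier of $f$. Write $f$ as a word in the maps
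$h_\lambda$ of compatible structures $Z_1,\dots,Z_s$. By what we have just
proved, each $Z_i$ is conjugate under $K$ to a structure $Z_i'$ with
diagonal linear part. Let $f'$ be the same word in the maps of the $Z_i'$.
Since $\Lambda$ is abelian, $f'^{-1}f$ is a symmetry. Since $\dd_pf'$ is
diagonal, $f'^{-1}f$ still makes the linear parts of the family diagonal.
\end{proof}

\subsection{The conjugacy theorem}

We need a relative form of Theorem~\ref{thm:commute}.

\begin{lemma}\label{lem:relative}
Let $X_1,\dots,X_s$ be pairwise commuting compatible homogeneity structures,
and let $Y$ be a compatible one whose linear part commutes with theirs.
Suppose that $Y$ commutes with $X_1,\dots,X_j$, where $0\le j\le s$. Then
some symmetry tangent to the identity fixes $X_1,\dots,X_j$ and carries $Y$
to a vector field commuting with all the $X_i$.
\end{lemma}

\begin{proof}
Suppose that $j<s$. On a neighborhood of $p$, the maps in $\G$ that preserve
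$X_1,\dots,X_j$ form a geometric structure, with which $X_{j+1}$ and $Y$ are
compatible. Theorem~\ref{thm:commute}, applied to this structure, carries
$Y$ to a vector field commuting with $X_1,\dots,X_{j+1}$. We conclude by
repeating the argument.
\end{proof}

\begin{theorem}\label{thm:conj}
Let $\G$ be a geometric structure on a manifold $P$ of dimension $n$, and
let $p\in P$. Among the homogeneity structures at $p$ compatible with $\G$,
the following holds.
\begin{enumerate}[(a)]
\item There is a chart centered at $p$ such that each structure is carried
by a symmetry to one that is diagonal in this chart. For a finite commuting
family, a single symmetry can be used.
\item Two structures with the same linear part are conjugate by a symmetry
tangent to the identity.
\item Up to symmetries, there are at most $(d+1)^n$ structures of degree at
most $d$.
\end{enumerate}
In particular, for any two such structures $X$ and $Y$ there is a symmetry
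$\Psi$ with $[X,\Psi_*Y]=0$.
\end{theorem}

\begin{proof}
Fix a basis as in Lemma~\ref{lem:linear}. Choose compatible structures
$X_1,\dots,X_s$ whose linear parts are diagonal and span the same space as
all the diagonal linear parts of compatible structures. Applying
Lemma~\ref{lem:relative} to $X_2,X_3,\dots$ in turn, we may assume that they
commute. By Lemma~\ref{lem:basic}(b), they are diagonal in a common chart.
Let $\mathfrak t$ be their real span.

Suppose that $Y$ is compatible, has diagonal linear part, and commutes with
all the $X_i$. Then $Y\in\mathfrak t$. Indeed, some difference
$Y-\sum q_iX_i$ has zero linear part, and by Lemma~\ref{lem:basic}(b) it is
linear in some chart, so it vanishes.

Now let $Y_1,\dots,Y_m$ be a commuting family. By Lemma~\ref{lem:linear}, we
may assume that their linear parts are diagonal. Suppose that
$Y_1,\dots,Y_{j}\in\mathfrak t$, and apply Lemma~\ref{lem:relative} to the
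list $Y_1,\dots,Y_j,X_1,\dots,X_s$ and to $Y_{j+1}$. The resulting symmetry
fixes $Y_1,\dots,Y_j$, does not change any linear part, and carries
$Y_{j+1}$ into $\mathfrak t$. Applying it to the whole family and
continuing, we obtain (a).

For (b), Theorem~\ref{thm:commute} makes the two structures commute without
changing their linear parts. They are then equal, by
Lemma~\ref{lem:basic}(b). Part (c) follows from (a). Finally, if $f_*X$ and
$g_*Y$ are diagonal in the chart of (a), we may take $\Psi=f^{-1}g$.
\end{proof}

The theorem is specific to actions of the monoid. It fails as soon as
weights of both signs are allowed.

\begin{example}\label{ex:signs}
On $\R^2$, let $\G$ be the closed pseudogroup preserving the function $xy$
and the vector field $X=x\partial_x-y\partial_y$. For a function $f$ of one
variable that is flat at $0$, put $Y_f=(1+f(xy))^{-1}X$. The flow of $Y_f$
belongs to $\G$. The function $w=f(xy)\log|x|$ extends smoothly across
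$x=0$, and in the coordinates $x'=xe^{w}$, $y'=ye^{-w}$ we have
$Y_f=x'\partial_{x'}-y'\partial_{y'}$. So all the $Y_f$ are smoothly
linearizable, with the same linear part. Each of them is fixed by every
symmetry, so distinct germs $Y_f$ are not conjugate.
\end{example}


\section{Applications to Lie algebroids and groupoids}\label{sec:app}

We now apply Theorem~\ref{thm:conj} to the structures of
Examples~\ref{ex:poisson} and \ref{ex:alg}. An isomorphism between germs of
Lie algebroids, at points of their bases, means an isomorphism between their
restrictions to neighborhoods of these points that matches the two points.

\subsection{The isomorphism problem}

\begin{theorem}\label{thm:iso}
Let $A_i\then M_i$ be Lie algebroids and let $x_i\in M_i$, $i=1,2$. The
following are equivalent:
\begin{enumerate}[(a)]
\item The Poisson germs $(A_1^*,0_{x_1})$ and $(A_2^*,0_{x_2})$ are
isomorphic.
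\item There are a VB-algebroid $\Omega\then E$ over $A\then M$, with core
$C$, and a point $x\in M$, such that the germ of $A_1$ at $x_1$ is isomorphic
to that of $\Omega\then E$ at $0_x$, and the germ of $A_2$ at $x_2$ is
isomorphic to that of $\Omega_A^*\then C^*$ at $0_x$.
\end{enumerate}
Moreover, a Poisson germ of dimension $n$ arises in this way from at most
$2^n$ isomorphism classes of germs of Lie algebroids.
\end{theorem}

\begin{proof}
If (b) holds, both Poisson germs are isomorphic to that of $\Omega_E^*$ at
$x$, by Section~\ref{subsec:double}.

For the converse, we first note that a germ of Lie algebroid is determined
by the Poisson germ of its dual together with the Euler vector field.
Indeed, by Lemma~\ref{lem:basic}(a), a germ of diffeomorphism matching two
Euler vector fields is the germ of a vector-bundle isomorphism. If it is
Poisson near a zero vector, then by homogeneity it is Poisson over a
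neighborhood of the base point. This remark and Theorem~\ref{thm:conj}(c)
give the bound $2^n$.

Assume (a), and identify the two Poisson germs. Their Euler vector fields
$X_1$ and $X_2$ are compatible with the structure of
Example~\ref{ex:poisson}, and $\mathcal L_{X_i}\pi=-\pi$. By
Theorem~\ref{thm:conj}(a), after moving each $X_i$ by a Poisson
automorphism, both are diagonal in one chart, with weights $0$ and $1$. This
does not change the isomorphism classes of the two germs of Lie algebroids.
Group the coordinates as $(x,y,\zeta,\xi)$, according to their weights
$(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$.

The bracket of any two coordinates is an eigenfunction of $X_1+X_2$. By
Lemma~\ref{lem:basic}(a), it is polynomial in $(y,\zeta,\xi)$, with
coefficients defined for $x$ in a small ball $M$. So $\pi$ extends to all
values of $(y,\zeta,\xi)$. The Jacobi identity and the equations
$\mathcal L_{X_i}\pi=-\pi$ persist, being polynomial in these variables. We
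obtain a double linear Poisson structure on a trivial double vector bundle
over $M$. Write it as $\Omega_E^*$, with $X_1$ the Euler vector field over
$E$. Then $X_2$ is the Euler vector field over $C^*$, and (b) follows from
the previous paragraph.
\end{proof}

\begin{example}
A representation $V$ of a Lie algebra $\mathfrak g$ gives the semidirect
product Lie algebra $\mathfrak g\ltimes V$ and the action algebroid of
$\mathfrak g$ on $V^*$. These are dual VB-algebroids over $\mathfrak g$,
with common dual $\mathfrak g^*\times V^*$. The tangent and cotangent
algebroids of any Lie algebroid $A$ form another such pair, with common dual
$TA^*$.
\end{example}

Under a hypothesis on the isotropy, the ambiguity disappears.

\begin{corollary}
In Theorem~\ref{thm:iso}, suppose that $A_1$ and $A_2$ have the same rank,
and that the isotropy Lie algebra of $A_1$ at $x_1$ is semisimple or zero.
Then (a) holds if and only if the germs of $A_1$ and $A_2$ are isomorphic.
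\end{corollary}

\begin{proof}
Assume (a), and take $\Omega$ as in (b). The two ranks are $\rk A+\rk C$ and
$\rk A+\rk E$, so $C$ and $E$ have the same rank $m$. By
\eqref{eq:brackets} and the sentence following it, the kernel of the core
anchor at $x$ is an abelian ideal in the isotropy Lie algebra of $\Omega$ at
$0_x$. It is therefore zero, and the core anchor is invertible at $x$.

The projection and the anchor define a Lie-algebroid map
$\Omega\to A\times_{TM}TE$ covering the identity of $E$, whose target is the
pullback of $A$ along $E\to M$. It is invertible at $0_x$, since the core
anchor is. So the germ of $\Omega$ is that of $A\times T\R^m$. The core
anchor of $\Omega_A^*$ is the transpose of that of $\Omega$, up to sign, so
the same conclusion holds for $\Omega_A^*$. The converse is clear.
\end{proof}

If the anchor of $A\then M$ vanishes at $x$, then $A$ is called {\em
linearizable} at $x$ if its germ is isomorphic to the germ at the origin of
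the action algebroid of a linear representation. This asks for a
linearization of $A^*$ by a vector-bundle map. It turns out that an
arbitrary diffeomorphism is enough.

\begin{corollary}
A Lie algebroid $A$ whose anchor vanishes at $x$ is linearizable at $x$ if
and only if the Poisson manifold $A^*$ is linearizable at $0_x$.
\end{corollary}

\begin{proof}
The dual of the action algebroid of a representation has linear brackets,
which gives one implication. Conversely, let $X$ be the Euler vector field
of $A^*$, and let $Y$ be the radial vector field of a linearizing chart. By
Theorem~\ref{thm:conj}(a), we may assume that both are diagonal in one
chart. There $Y=\sum z_i\partial_{z_i}$, so the brackets of the coordinates
are linear. They also have weight $-1$ for $X$. Hence the Lie algebroid
defined by $X$ has constant structure functions and a linear anchor.
\end{proof}

Theorem~\ref{thm:iso} has no global analogue, even over compact bases.

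\begin{example}\label{ex:global}
The lens spaces $L(7,1)$ and $L(7,2)$ are not diffeomorphic, but their
products with $\R^4$ are \cite{Milnor}. Give the trivial bundles of rank
four over them the zero anchor and bracket. Their duals are then isomorphic
Poisson manifolds. If they were dual VB-algebroids, the total spaces $E$ and
$C^*$ would be compact, so both would equal $M$. The two lens spaces would
then be diffeomorphic.
\end{example}

\subsection{Cotangent groupoids}

We call two Lie groupoids with marked units {\em locally isomorphic} if
their germs at these units are isomorphic as local Lie groupoids. This holds
if and only if the germs of their Lie algebroids are isomorphic, see e.g.\
\cite{CMS}. Likewise, two symplectic groupoids with marked units are locally
isomorphic if and only if the Poisson germs of their spaces of units are
isomorphic \cite{CDW}.

\begin{theorem}\label{thm:gpd}
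Let $G_i\toto M_i$ be Lie groupoids with marked units $x_i$, $i=1,2$. The
symplectic groupoids $T^*G_1$ and $T^*G_2$ are locally isomorphic at the
units $0_{x_1}$ and $0_{x_2}$ if and only if there is a VB-groupoid $\Gamma$
over some $G\toto M$, with a point $x\in M$, such that $(G_1,x_1)$ is
locally isomorphic to $(\Gamma,0_x)$ and $(G_2,x_2)$ to $(\Gamma^*,0_x)$.
\end{theorem}

\begin{proof}
The space of units of $T^*G_i$ is the Poisson manifold $A_{G_i}^*$, and the
Lie functor takes dual VB-groupoids to dual VB-algebroids
\cite[\S4.1]{BCH}. By Theorem~\ref{thm:iso}, it only remains to show that
the VB-algebroid $\Omega$ given by that theorem comes from a VB-groupoid,
after shrinking $M$.

Shrink $M$ so that the restriction of $\Omega\then E$ to a neighborhood of
the zero section of $E$ is identified with an open part of $A_{G_1}$. Then
$A\then M$ is a Lie subalgebroid of $A_{G_1}$. So it has a
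source-simply-connected integration $G$, and the inclusion integrates to an
immersion $\Phi:G\to G_1$ \cite[\S6.3]{MM}. Let $\Gamma$ be the cokernel of
the injective map of VB-groupoids $\dd\Phi:TG\to\Phi^*TG_1$. The Lie functor
preserves tangent bundles, pullbacks and cokernels \cite[\S4.1]{BCH}, so
$A_\Gamma$ is the cokernel of $TA\to T\Omega|_A$. The vertical bundle of
$\Omega\to A$ is a VB-subalgebroid of $T\Omega|_A$ complementary to $TA$,
and it is isomorphic to $\Omega$ through the vertical lift
\cite[\S4.2]{BCH}. Hence $A_\Gamma\cong\Omega$.
\end{proof}

\subsection{VB-algebroids and double Lie algebroids}

By a {\em VB-structure} on a germ of Lie algebroid we mean an identification
of it with the germ of the total algebroid of a VB-algebroid at a zero
vector. Two such structures are {\em equivalent} if the VB-algebroids are
isomorphic over neighborhoods of the marked points, by a map matching these
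points. We define {\em PVB-structures} on a germ of Lie bialgebroid in the
same way.

\begin{corollary}
Consider a germ of Lie algebroid, or of Lie bialgebroid, whose total space
has dimension $n$. It has at most $2^n$ inequivalent VB-structures, or
PVB-structures respectively. Two of them are equivalent if their Euler
vector fields have the same linear part, and any two can be made to commute
by an automorphism of the germ. In particular, only finitely many germs of
double Lie algebroids give rise to the same germ of Lie bialgebroid.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:conj} to the geometric structures of
Example~\ref{ex:alg}, at the zero vector over the marked point. A symmetry
that matches the Euler vector fields of two structures also preserves the
Euler vector field of the given Lie algebroid. By Lemma~\ref{lem:basic}(a),
it is the germ of an isomorphism of double vector bundles. By homogeneity,
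this isomorphism preserves the Lie-algebroid structure, and the Poisson
structure if there is one, over a neighborhood of the marked point. The last
assertion follows from the duality between double Lie algebroids and
PVB-algebroids \cite[\S5.2]{BCH}.
\end{proof}


\appendix

\section{Estimates for diffeomorphisms}

We record here the facts about compositions used in
Section~\ref{sec:commute}. All maps $u,w:\R^n\to\R^n$ below are bounded and
have bounded derivatives of all orders. We start from the interpolation
inequality
\begin{equation}\label{eq:interp}
|u|_s\le C_r\,|u|_0^{1-s/r}|u|_r^{s/r},\qquad 0\le s\le r,\quad r\ge1,
\end{equation}
and from the tame estimates for composition and inversion: if $|w|_1$ is
smaller than a constant depending only on $n$, then $\id+w$ is a
diffeomorphism, and for $r\ge1$
\begin{equation}\label{eq:tame}
|u\circ(\id+w)|_r\le C_r\big(|u|_r+|u|_1|w|_r\big),\qquad
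|(\id+w)^{-1}-\id|_r\le C_r|w|_r .
\end{equation}
See \cite[Appendix~A]{Horm}.

\subsection{Finite products}

\begin{lemma}\label{lem:finite}
Fix $m\ge1$ and signs $e_1,\dots,e_m$. Given $u_1,\dots,u_m$, put
$N_r=\max_i|u_i|_r$. If $N_1$ is small enough, then
$(\id+u_1)^{e_1}\cdots(\id+u_m)^{e_m}=\id+u$ is a diffeomorphism, and
$$
|u|_r\le C_rN_r\quad(r\ge0),\qquad
\Big|u-\sum_ie_iu_i\Big|_0\le C\,N_1^2 .
$$
\end{lemma}

\begin{proof}
We have $(\id+u)(\id+w)=\id+w+u\circ(\id+w)$. If $\id+\bar w$ is the inverse
of $\id+w$, then $\bar w=-w\circ(\id+\bar w)$. These identities and
\eqref{eq:tame} give the first estimate, by induction on $m$. The second
follows from the same identities and the mean value inequality
$|u\circ(\id+w)-u|_0\le C|u|_1|w|_0$.
\end{proof}

\subsection{Infinite products}

\begin{lemma}\label{lem:infinite}
Suppose that $\sum_\ell|u_\ell|_r<\infty$ for every $r$, and that
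$\sum_\ell|u_\ell|_1$ is small enough. Then
$f_\ell=(\id+u_{\ell-1})\cdots(\id+u_0)$ converges to a diffeomorphism $f$
of $\R^n$, and $f_\ell^{-1}$ converges to $f^{-1}$, with all derivatives and
uniformly on compact sets.
\end{lemma}

\begin{proof}
We have $f_{\ell+1}-f_\ell=u_\ell\circ f_\ell$. As long as $|f_\ell-\id|_1$
is small, \eqref{eq:tame} gives
$$
|f_{\ell+1}-f_\ell|_r\le C_r\,|u_\ell|_r\,\big(1+|f_\ell-\id|_r\big),
\qquad r\ge1 .
$$
Hence $1+|f_\ell-\id|_r\le\prod_j(1+C_r|u_j|_r)$. For $r=1$ this shows, by
induction, that $|f_\ell-\id|_1$ remains small. For general $r$ it shows
that $f_\ell-\id$ is a Cauchy sequence for $|\cdot|_r$. The limit $f$ is
$C^1$-close to the identity, so it is a diffeomorphism. The last assertion
follows from the continuity of inversion.
\end{proof}


\begin{thebibliography}{99}

\bibitem{BZ} J. Bell, J. J. Zhang,
An isomorphism lemma for graded rings.
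{\em Proc. Amer. Math. Soc.} {\bf 145} (2017), 989--994.

\bibitem{Borel} A. Borel,
{\em Linear algebraic groups}, 2nd ed.
Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{BT} A. Borel, J. Tits,
Groupes r\'eductifs.
{\em Publ. Math. IH\'ES} {\bf 27} (1965), 55--150.

\bibitem{BGG} A. J. Bruce, K. Grabowska, J. Grabowski,
Graded bundles in the category of Lie groupoids.
{\em SIGMA} {\bf 11} (2015), 090.

\bibitem{BCH} H. Bursztyn, A. Cabrera, M. del Hoyo,
Vector bundles over Lie groupoids and algebroids.
{\em Adv. Math.} {\bf 290} (2016), 163--207.

\bibitem{BLM} H. Bursztyn, H. Lima, E. Meinrenken,
Splitting theorems for Poisson and related structures.
{\em J. Reine Angew. Math.} {\bf 754} (2019), 281--312.

\bibitem{CMS} A. Cabrera, I. M\u{a}rcu\c{t}, M. A. Salazar,
On local integration of Lie brackets.
{\em J. Reine Angew. Math.} {\bf 760} (2020), 267--293.

\bibitem{Conn} J. Conn,
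Normal forms for smooth Poisson structures.
{\em Ann. of Math.} {\bf 121} (1985), 565--593.

\bibitem{CDW} A. Coste, P. Dazord, A. Weinstein,
Groupo\"{\i}des symplectiques.
{\em Publ. D\'ep. Math. Univ. Claude-Bernard Lyon} {\bf 2A} (1987), 1--62.

\bibitem{Dram} D. Dramburg,
Isomorphisms of graded semiconnected algebras. arXiv:2609.03288.

\bibitem{GW} J. Gaddis, X. Wang,
The Zariski cancellation problem for Poisson algebras. arXiv:1904.05836.

\bibitem{Ghys} \'E. Ghys,
Sur les groupes engendr\'es par des diff\'eomorphismes proches de
l'identit\'e.
{\em Bol. Soc. Brasil. Mat.} {\bf 24} (1993), 137--178.

\bibitem{GR1} J. Grabowski, M. Rotkiewicz,
Higher vector bundles and multi-graded symplectic manifolds.
{\em J. Geom. Phys.} {\bf 59} (2009), 1285--1305.

\bibitem{GR2} J. Grabowski, M. Rotkiewicz,
Graded bundles and homogeneity structures.
{\em J. Geom. Phys.} {\bf 62} (2012), 21--36.

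\bibitem{GM} A. Gracia-Saz, R. A. Mehta,
Lie algebroid structures on double vector bundles and representation theory
of Lie algebroids.
{\em Adv. Math.} {\bf 223} (2010), 1236--1275.

\bibitem{HM} H. Hauser, G. M\"uller,
Algebraic singularities have maximal reductive automorphism groups.
{\em Nagoya Math. J.} {\bf 113} (1989), 181--186.

\bibitem{Horm} L. H\"ormander,
The boundary problems of physical geodesy.
{\em Arch. Rational Mech. Anal.} {\bf 62} (1976), 1--52.

\bibitem{Jan} K. J\"anich,
Symmetry properties of singularities of $C^\infty$-functions.
{\em Math. Ann.} {\bf 238} (1978), 147--156.

\bibitem{Mac} K. Mackenzie,
On symplectic double groupoids and the duality of Poisson groupoids.
{\em Internat. J. Math.} {\bf 10} (1999), 435--456.

\bibitem{Mein} E. Meinrenken,
Euler-like vector fields, normal forms, and isotropic embeddings.
{\em Indag. Math.} {\bf 32} (2021), 224--245.

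\bibitem{Milnor} J. Milnor,
Two complexes which are homeomorphic but combinatorially distinct.
{\em Ann. of Math.} {\bf 74} (1961), 575--590.

\bibitem{MM} I. Moerdijk, J. Mr\v{c}un,
{\em Introduction to foliations and Lie groupoids}.
Cambridge University Press, 2003.

\bibitem{Nakai} I. Nakai,
Separatrices for non solvable dynamics on $\mathbb C,0$.
{\em Ann. Inst. Fourier} {\bf 44} (1994), 569--599.

\bibitem{Wall} C. T. C. Wall,
A second note on symmetry of singularities.
{\em Bull. London Math. Soc.} {\bf 12} (1980), 347--354.

\bibitem{Zung} N. T. Zung,
Proper groupoids and momentum maps: linearization, affinity, and convexity.
{\em Ann. Sci. \'Ec. Norm. Sup.} {\bf 39} (2006), 841--869.

\end{thebibliography}

\end{document}
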